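\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title[A short proof of approximate representability]{A short proof of approximate representability for finite abelian group actions on the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nawata proved that an outer action of a finite abelian group on a simple separable nuclear monotracial C$^*$-algebra becomes approximately representable after tensoring with the Razak-Jacelon algebra $\W$ exactly when its characteristic invariant is trivial. We give a short proof of this theorem and recover the resulting classification up to conjugacy and cocycle conjugacy. The point is that a unitary matrix over the unitization of $\W$ absorbs the remainder of a Rohlin tower for the dual action. This replaces the equivariant comparison theory, the stable uniqueness theorem and the cohomology vanishing used in the earlier proof of approximate representability.
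\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Na6}, Nawata obtained a counterpart for the Razak-Jacelon algebra $\W$ of a part of Jones' classification \cite{Jones} of finite group actions on the injective II$_1$ factor. In this paper, we give a simpler proof of his two main results, which are the theorems below. Here $\tilde{\alpha}$ is the extension of $\alpha$ to the weak closure in the tracial representation, $N(\tilde{\alpha})$ is the subgroup on which $\tilde{\alpha}$ is inner, and $i(\tilde{\alpha})$ is Jones' inner invariant.

\begin{thmA} (Theorem \ref{thm:main}) \ \\
For an outer action $\alpha$ of a finite abelian group on a simple separable nuclear monotracial C$^*$-algebra, approximate representability of $\alpha\otimes\id_{\W}$ is equivalent to triviality of the characteristic invariant of $\tilde{\alpha}$.
\end{thmA}

\begin{thmB} (Corollary \ref{cor:main}) \ \\
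Among such actions of a fixed group with trivial characteristic invariant, $N(\tilde{\alpha})$ is a complete invariant for $\alpha\otimes\id_{\W}$ up to cocycle conjugacy, and $(N(\tilde{\alpha}),i(\tilde{\alpha}))$ is a complete invariant up to conjugacy.
\end{thmB}

The proof of Theorem A in \cite{Na6} takes place in the fixed point algebra of a relative central sequence algebra. It needs strict comparison there, which comes from an equivariant relative form of property (SI) and a factoriality theorem. It also needs the classification by trace of invariant central projections \cite[Corollary 4.6]{Na5}, which rests on a $KK$-theoretic stable uniqueness theorem. A $2\times2$ matrix argument from \cite{Na3} then produces implementing elements, and a $2$-cohomology vanishing argument corrects them to a representation. Nawata later extended Theorem B to all finite groups and all characteristic invariants \cite{Na8}, again using the classification of elements in the fixed point algebra of the central sequence algebra.

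We use none of these steps. Instead, we show directly that the dual action has the Rohlin property. Triviality of the characteristic invariant gives a Rohlin tower in the von Neumann algebraic crossed product, and the ordinary property (SI) lifts it to a tower of projections with a small remainder. To remove the remainder, we use the following property of $\W$: on a given finite subset and for a suitable $n$, the homomorphisms
$$
a\mapsto\mathrm{diag}(0,a,\dots,a)\quad\text{and}\quad a\mapsto\mathrm{diag}(a,a,\dots,a)
$$
from $\W$ to $M_{n+1}(\W)$ are almost unitarily equivalent. We deduce this from the classification of endomorphisms of $\W$ by the pigeonhole principle. The group does not act on $\W$, so the unitary is automatically invariant, and conjugating the tower by it finishes the proof.

For Theorem A we quote the Razak-Robert classification for $\W$ itself, two standard facts on central sequences in which no action appears, Kishimoto's simplicity theorem, and the uniqueness of the injective II$_1$ factor and of outer actions of a finite group on it. For Theorem B we quote in addition, as \cite{Na6} does, the classification of $KK$-contractible C$^*$-algebras and of Rohlin actions.

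Several ideas are borrowed. The plan of enlarging a partial Rohlin tower by an invariant element follows Izumi's treatment of $\mathcal{O}_2$ in \cite[Section 4]{I1}. Lemma \ref{lem:comparison} and the averaging in Lemma \ref{lem:tower} are arguments of Matui and Sato \cite{MS2}. Lemma \ref{lem:W} is closely related to the infiniteness of the central sequence algebra of $\W$, which Nawata proved in \cite{Na2} by stable uniqueness. The monotracial case of Theorem \ref{thm:rohlin} is the main theorem of \cite{Na3}, which we thus reprove. The passage from the Rohlin property to Theorem B follows \cite{Na6}, with a coboundary argument from \cite[Section 3.1]{Jones} and \cite{Na8}. Our contribution is the reduction of Theorem A to Lemma \ref{lem:W}, together with the short proof of that lemma.

\section{Preliminaries}

\subsection{Group actions and central sequence C$^*$-algebras}

We write $D^{\sim}$, $M(D)$ and $T_1(D)$ for the unitization, the multiplier algebra and the set of tracial states of a C$^*$-algebra $D$. Traces are densely defined and lower semicontinuous. If all traces on $D$ are bounded and $T_1(D)$ is a single point $\tau_D$, then $D$ is \textit{monotracial}. Canonical extensions of tracial states keep their names. The identity of a group is $\iota$. Actions $\alpha$ on $C$ and $\beta$ on $D$ are \textit{cocycle conjugate} if $\theta\circ\alpha_g=\Ad(u_g)\circ\beta_g\circ\theta$ for an isomorphism $\theta\colon C\to D$ and unitaries $u_g\in M(D)$ with $u_{gh}=u_g\beta_g(u_h)$. They are \textit{conjugate} if one can take $u=1$.

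Let $D$ be separable, and let $D^{\omega}$ be its norm ultrapower along a free ultrafilter $\omega$. Kirchberg's central sequence algebra \cite{Kir} is the unital C$^*$-algebra
$$
F(D):=(D^{\omega}\cap D')/\{x\in D^{\omega}\cap D'\mid xD=0\}.
$$
Automorphisms of $D$ act on $D^{\omega}$ and $F(D)$, and inner ones act trivially on $F(D)$. Multiplication defines an $\mathrm{Aut}(D)$-equivariant homomorphism
$$
\mu\colon F(D)\otimes_{\max}D\to D^{\omega},\qquad \mu([x]\otimes d)=xd,
$$
with $\mu(1\otimes d)=d$. Each $\tau\in T_1(D)$ gives a tracial state $\tau_{\omega}([(x_n)_n])=\lim_{n\to\omega}\tau(x_n)$ on $F(D)$. By a diagonal argument we mean the usual passage from approximate to exact solutions of countably many conditions in an ultrapower \cite[Lemma 3.1]{KR}.

\begin{Def} (\cite{I1}, \cite{Na0}) Let $\gamma$ be an action of a finite group $G$ on $D$. \ \\
(i) A \textit{Rohlin tower} in a unital algebra with a $G$-action is a family of projections $\{p_g\}_{g\in G}$ with sum $1$ such that $h$ sends $p_g$ to $p_{hg}$. If $F(D)$ contains one, then $\gamma$ has the \textit{Rohlin property}. \ \\
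(ii) For abelian $G$, the action $\gamma$ is \textit{approximately representable} if there are $w_g\in(D^{\gamma})^{\omega}$ such that $w_gdw_g^*=\gamma_g(d)$ for all $d\in D$ and $g\mapsto[w_g]$ is a unitary representation in $F(D^{\gamma})$.
\end{Def}

\subsection{The Razak-Jacelon algebra}

The algebra $\W$ of \cite{Raz} and \cite{J} is simple, separable, nuclear, monotracial, stably projectionless and $KK$-contractible, and it absorbs every UHF algebra. We say that a homomorphism $\varphi\colon C\to D$ between monotracial algebras has \textit{size} $t$ if $\tau_D\circ\varphi=t\tau_C$. The following is a special case of \cite[Theorem 1.0.1, Proposition 6.2.3 and Corollary 6.2.4]{Rob}; see also \cite{Raz} and \cite[Section 4]{J}.

\begin{thm}\label{thm:razak}
(i) For every $k$, each nonzero hereditary subalgebra of $M_k(\W)$ is isomorphic to $\W$. \ \\
(ii) For each $t\in(0,1]$, there is an endomorphism of $\W$ of size $t$. Any two are approximately unitarily equivalent by unitaries in $\W^{\sim}$.
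\end{thm}

\subsection{Property (SI)}

Let $\mathcal{C}$ be the class of simple separable nuclear C$^*$-algebras with no unbounded traces and a finite nonzero number of extremal tracial states. For $B\in\mathcal{C}$, let $R_B$ be the weak closure of $B$ in the GNS representation of the average of these states. Every action $\beta$ on $B$ extends to an action $\tilde{\beta}$ on $R_B$. We denote the tracial ultrapower by $R_B^{\omega}$, and put $(R_B)_{\omega}:=R_B^{\omega}\cap R_B'$.

Let $D=B\otimes\W$ with $B\in\mathcal{C}$. Its traces are the products of the traces on $B$ with $\tau_{\W}$, so $D\in\mathcal{C}$ and $R_D=R_B\bar{\otimes}R_{\W}$. By \cite{C}, $R_D$ is a direct sum of hyperfinite II$_1$ factors, one for each extremal tracial state. Hence $(R_D)_{\omega}$ is a corresponding direct sum of II$_1$ factors, and its tracial states are the limit traces $\tau_{\omega}$ with $\tau\in T_1(D)$. Since $D$ absorbs every UHF algebra, $F(D)$ contains a unital copy of each $M_k(\mathbb{C})$.

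\begin{thm}\label{thm:si}
Let $D=B\otimes\W$ with $B\in\mathcal{C}$. \ \\
(i) The natural homomorphism $\varrho\colon F(D)\to(R_D)_{\omega}$ is surjective. \ \\
(ii) Suppose that $a,b\in F(D)$ are positive contractions with $\tau_{\omega}(a)=0$ and $\inf_m\tau_{\omega}(b^m)>0$ for all $\tau\in T_1(D)$. Then $s^*s=a$ and $bs=s$ for some $s\in F(D)$.
\end{thm}

Part (i) is due to Sato and Kirchberg-R\o rdam; see \cite[Theorem 3.3]{KR} and, without a unit, \cite[Proposition 2.3]{Na2}. Part (ii) is Matui and Sato's theorem \cite{MS} that simple separable nuclear $\mathcal{Z}$-stable algebras have property (SI). For its non-unital form see \cite[Section 5]{NaP}, or \cite[Theorem B]{Sza} for the trivial group.

\subsection{Finite abelian group actions on monotracial C$^*$-algebras}

Consider an outer action $\alpha$ of a finite abelian group $\Gamma$ on a monotracial algebra $A\in\mathcal{C}$. Let $N=N(\tilde{\alpha})$ be the subgroup of all $h$ for which $\tilde{\alpha}_h=\Ad(v_h)$ with a unitary $v_h$ in the factor $R_A$. The \textit{characteristic invariant of $\tilde{\alpha}$ is trivial} if every $v_h$ is fixed by $\tilde{\alpha}$. We assume this until the end of this section.

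The $v_h$ then commute with each other. By rescaling them on the generators of a cyclic decomposition of $N$, we choose $v$ to be a representation. Write $v_h=\sum_{\chi\in\hat{N}}\chi(h)E_{\chi}$ with $\tilde{\alpha}$-invariant spectral projections $E_{\chi}$. The \textit{inner invariant} $i(\tilde{\alpha})$ is the probability measure $\chi\mapsto\tau_A(E_{\chi})$ on $\hat{N}$ modulo translations. Multiplying $v$ by a character translates this measure. So two actions with the same $N$ have the same inner invariant exactly when their representations can be chosen to give the same function $h\mapsto\tau_A(v_h)$.

Let $\lambda_g\in M(A\rtimes_{\alpha}\Gamma)$ be the canonical unitaries, and let $E$ be the canonical conditional expectation onto $A$. The dual action is given by $\hat{\alpha}_{\eta}(a\lambda_g)=\eta(g)a\lambda_g$ for $\eta\in\hat{\Gamma}$. The next description of traces is known (\cite{Jones}, \cite{Na6}); we include a proof.

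\begin{pro}\label{pro:traces}
The algebra $B:=A\rtimes_{\alpha}\Gamma$ belongs to $\mathcal{C}$, and $R_B=R_A\rtimes_{\tilde{\alpha}}\Gamma$. Its extremal tracial states are the distinct states
$$
\sigma_{\chi}\Big(\sum_{g\in\Gamma}a_g\lambda_g\Big)=\sum_{h\in N}\chi(h)\tau_A(a_hv_h),\qquad\chi\in\hat{N}.
$$
\end{pro}
\begin{proof}
The algebra $B$ is separable and nuclear, and it is simple by \cite{K}. A trace on $B$ is finite on the Pedersen ideal of $A$, hence bounded on $A$. It is then bounded on $B$, because $A$ contains an approximate unit for $B$.

If $\sigma\in T_1(B)$, then $\sigma\leq\sum_{\eta}\sigma\circ\hat{\alpha}_{\eta}=|\Gamma|\,\tau_A\circ E$. So $\sigma$ extends to a normal trace on $\pi_{\tau_A\circ E}(B)''=R_A\rtimes\Gamma$. Comparing Fourier coefficients shows that the commutant of $R_A$ in this algebra has the basis $\{\lambda_h^*v_h\}_{h\in N}$. These unitaries are central, since $v_h$ is invariant, and they form a representation of $N$. The minimal central projections are therefore $|N|^{-1}\sum_h\chi(h)\lambda_h^*v_h$, and the corresponding tracial states are the $\sigma_{\chi}$. Their average is $\tau_A\circ E$.
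\end{proof}

\begin{pro}\label{pro:vn}
For $B=A\rtimes_{\alpha}\Gamma$, the dual action has a Rohlin tower in $(R_B)_{\omega}$.
\end{pro}
\begin{proof}
We may assume $\Gamma\neq\{\iota\}$. Then $A$ is not a matrix algebra, so $R_A$ is the hyperfinite II$_1$ factor. By extending each $\chi\in\hat{N}$ to a character of $\Gamma$, we extend $v$ to a representation of $\Gamma$ in $R_A^{\tilde{\alpha}}$. Then $\delta_g:=\Ad(v_g^*)\circ\tilde{\alpha}_g$ defines an outer action of $\Gamma/N$.

There is a representation $u$ of $\Gamma$ by $\delta$-invariant unitaries in $R_A^{\omega}$ with $u_gxu_g^*=\delta_g(x)$ for $x\in R_A$. Indeed, if $N=\Gamma$, take $u=1$. Otherwise, the uniqueness of outer actions up to conjugacy \cite{Jones} identifies $\delta$ with $\bigotimes_{n=1}^{\infty}\Ad(\ell)$, where $\ell$ is the regular representation of $\Gamma/N$, and we take $u_g=(\ell_{gN}^{\otimes n}\otimes1)_n$.

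Since $\delta$ fixes $v$, the representations $u$ and $v$ commute. So $u$ is $\tilde{\alpha}$-invariant, and both $u$ and $v$ commute with $\lambda$. Thus $Z_g:=\lambda_gv_g^*u_g^*$ is a representation in $R_B^{\omega}$ which commutes with $\lambda$ and with $R_A$. The dual automorphism of $\eta$ multiplies $Z_g$ by $\eta(g)$. Hence the spectral projections $P_{\eta}:=|\Gamma|^{-1}\sum_g\eta(g)Z_g$ form a Rohlin tower in $(R_B)_{\omega}$.
\end{proof}

\section{The Rohlin property}

In this section we show that, after tensoring with $\W$, a von Neumann algebraic Rohlin tower yields the Rohlin property. The first two lemmas involve no group. Let $\{e_{ij}\}_{i,j=0}^{n}$ be the matrix units of $M_{n+1}(\mathbb{C})$.

\begin{lem}\label{lem:W}
For every finite set $S\subset\W$ and $\varepsilon>0$, there are $n\geq1$ and a unitary $u\in M_{n+1}(\mathbb{C})\otimes\W^{\sim}$ such that
$$
\|u((1-e_{00})\otimes a)u^*-1\otimes a\|<\varepsilon,\qquad a\in S.
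$$
\end{lem}
\begin{proof}
Take a positive $h\in\W$ of norm one. Its spectrum is $[0,1]$, because $\W$ has no nonzero projections. For $0<t<1$, let $H_t$ be the hereditary subalgebra generated by $(h-t)_+$. These algebras decrease with $t$, and $d(t):=\|\tau_{\W}|_{H_t}\|$ is positive and strictly decreasing because $\tau_{\W}$ is faithful. Theorem \ref{thm:razak} (i) gives isomorphisms $\rho_t\colon\W\to H_t$. Since $(0,1)$ is uncountable and $\W$ is separable, there are $s<t$ with $\|\rho_s(a)-\rho_t(a)\|<\varepsilon$ for all $a\in S$. The endomorphism $\varphi:=\rho_s^{-1}\circ\rho_t$ has size $c:=d(t)/d(s)<1$, and
$$
\|\varphi(a)-a\|<\varepsilon,\qquad a\in S.
$$

We now adjust the size by adding a common summand. Let $n$ be the least integer with $c':=n(1-c)-c>0$. Then $n\geq1$, $c'\leq1$ and
$$
\frac{c+c'}{1+c'}=\frac{n}{n+1}.
$$
Choose an endomorphism $\varphi'$ of size $c'$, and let $H$ be the hereditary subalgebra of $M_2(\W)$ generated by $\W\oplus\varphi'(\W)$. The trace $\mathrm{Tr}\otimes\tau_{\W}$ has norm $1+c'$ on $H$. Hence the homomorphisms $\varphi\oplus\varphi'$ and $\id\oplus\varphi'$ from $\W$ to $H$ have sizes $n/(n+1)$ and $1$. They differ by less than $\varepsilon$ on $S$. By Theorem \ref{thm:razak}, we may identify $H$ with $M_{n+1}(\W)\cong\W$, and the two homomorphisms are then approximately unitarily equivalent to $a\mapsto(1-e_{00})\otimes a$ and $a\mapsto1\otimes a$, respectively. This gives $u$.
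\end{proof}

For the rest of this section, let $B\in\mathcal{C}$ and $D:=B\otimes\W$. The next lemma is the easiest case of the argument for \cite[Proposition 4.8]{MS2}.

\begin{lem}\label{lem:comparison}
Let $q\in F(D)$ be a projection, and let $f\in F(D)$ be a positive contraction such that $\varrho(f)$ is a projection. If $\tau_{\omega}(q)<\tau_{\omega}(f)$ for all $\tau\in T_1(D)$, then there is $v\in F(D)$ with $v^*v=q$ and $vv^*\in\overline{fF(D)f}$.
\end{lem}
\begin{proof}
Choose $V\in(R_D)_{\omega}$ with $V^*V=\varrho(q)$ and $VV^*\leq\varrho(f)$. The projection $Q:=\varrho(f)-VV^*$ satisfies $\tau_{\omega}(Q)>0$ for all $\tau$. Lift $VV^*-Q$ to a self-adjoint contraction $x\in fF(D)f$, so that $\varrho(x_+)=VV^*$ and $\varrho(x_-)=Q$. Lift $V$ to a contraction $y_0$, and put $y:=x_+y_0q$. Then $q-y^*y$ is a positive contraction in $\ker\varrho$. Theorem \ref{thm:si} (ii) gives $s$ with $s^*s=q-y^*y$ and $x_-s=s$. Since $x_+x_-=0$, we have $y^*s=0$, and $v:=y+s$ has the required properties.
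\end{proof}

\begin{lem}\label{lem:tower}
Let $\beta$ be an action of a finite group $G$ on $B$ with a Rohlin tower in $(R_B)_{\omega}$, and put $\gamma:=\beta\otimes\id_{\W}$. For every $n\geq1$, there are a projection $p\in F(D)$ with mutually orthogonal translates $p_g:=\gamma_g(p)$ and a homomorphism $\kappa\colon M_{n+1}(\mathbb{C})\to F(D)^{\gamma}$, not necessarily unital, such that
$$
\kappa(e_{00})=1-\sum_{g\in G}p_g.
$$
\end{lem}
\begin{proof}
Let $\{P_g\}_{g\in G}$ be the given tower, and let $\{Q_g\}_{g\in G}$ be projections of trace $1/|G|$ with sum $1$ in $(R_{\W})_{\omega}$. The projection $P:=\sum_gP_g\otimes Q_g\in(R_D)_{\omega}$ satisfies $\sum_g\tilde{\gamma}_g(P)=1$, and $\tau_{\omega}(P)=1/|G|$ for all $\tau\in T_1(D)$.

Lift $P$ to a positive element $a\in F(D)$. The element $c:=\max\{1,\sum_g\gamma_g(a)\}^{-1/2}$, defined by functional calculus, is invariant and has $\varrho(c)=1$. Replacing $a$ by $cac$, we may assume $\sum_g\gamma_g(a)\leq1$. For $g\neq\iota$ we then have $\gamma_g(a)^{2m}\leq1-a$, and so
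$$
\|\gamma_g(a^m)a^m\|^2\leq\|a^{2m}(1-a)\|\to0\qquad(m\to\infty).
$$
Each $a^m$ lifts $P$. A diagonal argument therefore gives a positive contraction $f\in F(D)$ with $\varrho(f)=P$ and $\gamma_g(f)f=0$ for $g\neq\iota$.

Put $k:=2n|G|+1$. In a unital copy of $M_k(\mathbb{C})$ in $F(D)$, choose mutually orthogonal projections $q_1,\dots,q_n$ of rank two. Their sum $q$ has trace $2n/k<1/|G|$. By Lemma \ref{lem:comparison}, there is $v$ with $v^*v=q$ and $p:=vv^*\in\overline{fF(D)f}$. The translates $p_g$ are mutually orthogonal, and $\tau_{\omega}(p_g)=(\tau\circ\gamma_g)_{\omega}(p)=2n/k$. Thus the invariant projection $r:=1-\sum_gp_g$ satisfies $\tau_{\omega}(r)=1/k<\tau_{\omega}(q_i)$ for all $\tau$. By Lemma \ref{lem:comparison} again, there are $y_i$ with $y_i^*y_i=r$ and $y_iy_i^*\leq q_i$. Put
$$
s_0:=r,\qquad s_i:=|G|^{-1/2}\sum_{g\in G}\gamma_g(vy_i)\quad(1\leq i\leq n).
$$
The partial isometries $\gamma_g(vy_i)$ all have initial projection $r$, and their ranges are orthogonal to each other and to $r$. Hence the $s_i$ are invariant elements with $s_i^*s_i=r$ and $s_i^*s_j=0$ for $i\neq j$. Define $\kappa(e_{ij}):=s_is_j^*$.
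\end{proof}

The following theorem is the heart of the paper.

\begin{thm}\label{thm:rohlin}
Let $\beta$ be an action of a finite group $G$ on $B\in\mathcal{C}$. If $\tilde{\beta}$ has a Rohlin tower in $(R_B)_{\omega}$, then $\gamma=\beta\otimes\id_{\W}$ has the Rohlin property.
\end{thm}
\begin{proof}
Let $\varepsilon>0$, and let $X\subset D$ be a finite set of tensors $b\otimes a$ of contractions. Apply Lemma \ref{lem:W} to the set $S$ of their second factors to obtain $n$ and $u$. Then take $p_g$ and $\kappa$ from Lemma \ref{lem:tower} for this $n$. The element
$$
U:=(\kappa\otimes\id)(u)+(1-\kappa(1))\otimes1\in F(D)^{\gamma}\otimes\W^{\sim}
$$
is unitary. Since $\sum_gp_g=\kappa(1-e_{00})+(1-\kappa(1))$, we have
\begin{equation}\label{eq:absorb}
\Big\|U\Big(\sum_{g\in G}p_g\otimes a\Big)U^*-1\otimes a\Big\|<\varepsilon,\qquad a\in S.
\end{equation}
Regard $U$ as a multiplier of $F(D)\otimes D=F(D)\otimes B\otimes\W$ acting on the first and third factors. It commutes with $B$ and is fixed by every $\gamma_g\otimes\gamma_g$. Define homomorphisms
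$$
\psi_g\colon D\to D^{\omega},\qquad\psi_g(d):=\mu\big(U(p_g\otimes d)U^*\big).
$$
They have mutually orthogonal ranges, and $\gamma_h\circ\psi_g=\psi_{hg}\circ\gamma_h$. By \eqref{eq:absorb}, their sum $\psi$ satisfies $\|\psi(d)-d\|<\varepsilon$ for $d\in X$.

Choose a positive contraction $e\in D^{\gamma}$ with $\|ed-d\|<\varepsilon$ and $\|de-d\|<\varepsilon$ for $d\in X$. The elements $x_g:=\psi_g(e)$ are mutually orthogonal positive contractions with $\gamma_h(x_g)=x_{hg}$. From $x_g\psi(d)=\psi_g(ed)$ and $\psi(d)x_g=\psi_g(de)$ we get
$$
\|x_gd-dx_g\|<4\varepsilon,\qquad\Big\|\sum_{g\in G}x_gd-d\Big\|<3\varepsilon,\qquad d\in X.
$$
As $X$ and $\varepsilon$ are arbitrary and $D$ is separable, a diagonal argument gives mutually orthogonal positive contractions $x_g\in D^{\omega}\cap D'$ with $\gamma_h(x_g)=x_{hg}$ and $\sum_g[x_g]=1$ in $F(D)$. Orthogonal positive elements with sum $1$ are projections, so $\{[x_g]\}_{g\in G}$ is a Rohlin tower.
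\end{proof}

\section{Approximate representability and classification}

We can now prove Theorem A. The implication (ii)$\Rightarrow$(iii) below is Izumi's duality (\cite{I1}, \cite[Proposition 4.4]{Na0}), whose short proof we recall.

\begin{thm}\label{thm:main}
Suppose that a finite abelian group $\Gamma$ acts on a simple separable nuclear monotracial C$^*$-algebra $A$ by an outer action $\alpha$, and put $\gamma:=\alpha\otimes\id_{\W}$. The following are equivalent: \ \\
(i) $\tilde{\alpha}$ has trivial characteristic invariant; \ \\
(ii) the dual action $\hat{\gamma}$ has the Rohlin property; \ \\
(iii) $\gamma$ is approximately representable.
\end{thm}
\begin{proof}
Put $C:=A\otimes\W$ and $D:=C\rtimes_{\gamma}\Gamma=(A\rtimes_{\alpha}\Gamma)\otimes\W$, so that $\hat{\gamma}=\hat{\alpha}\otimes\id_{\W}$.

(i)$\Rightarrow$(ii). By Propositions \ref{pro:traces} and \ref{pro:vn}, Theorem \ref{thm:rohlin} applies to $\hat{\alpha}$.

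(ii)$\Rightarrow$(iii). Let $\{p_{\eta}\}_{\eta\in\hat{\Gamma}}$ be a Rohlin tower in $F(D)$. Then $z_g:=\sum_{\eta}\overline{\eta(g)}p_{\eta}$ is a unitary representation with $\hat{\gamma}_{\eta}(z_g)=\eta(g)z_g$. Apply the map
$$
D\to C^{\gamma}\lambda_g,\qquad x\mapsto\frac{1}{|\Gamma|^2}\sum_{h\in\Gamma}\sum_{\eta\in\hat{\Gamma}}\overline{\eta(g)}\,\lambda_h\hat{\gamma}_{\eta}(x)\lambda_h^*
$$
to each term of a sequence representing $z_g$. Since inner automorphisms act trivially on $F(D)$, the resulting element $y_g\in D^{\omega}\cap D'$ still represents $z_g$. It commutes with all $\lambda_h$, and $w_g:=\lambda_gy_g^*$ lies in $(C^{\gamma})^{\omega}\cap(C^{\gamma})'$. As $z$ is a unitary representation, for $a\in C$ we have
$$
w_gaw_g^*=\lambda_ga\lambda_g^*=\gamma_g(a),\qquad w_g^*w_ga=w_gw_g^*a=a,\qquad w_gw_ha=w_{gh}a.
$$

(iii)$\Rightarrow$(i). Fix $g\in\Gamma$, and let $w$ be the image of $w_g$ in $R_C^{\omega}$. By continuity in the $2$-norm, $wxw^*=\tilde{\gamma}_g(x)$ for all $x\in R_C$. In particular, $ww^*=1$. If $\tilde{\alpha}_h=\Ad(v)$, then $v\otimes1$ implements $\tilde{\gamma}_h$, so it commutes with $C^{\gamma}$ and hence with $w$. Therefore $\tilde{\alpha}_g(v)\otimes1=w(v\otimes1)w^*=v\otimes1$.
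\end{proof}

For Theorem B we need the following known results. None of them has been used so far.

\begin{thm}\label{thm:known}
Let $D$ and $D'$ be tensor products of $\W$ with algebras in $\mathcal{C}$. \ \\
(i) Every affine homeomorphism $T_1(D')\to T_1(D)$ is induced by an isomorphism $D\to D'$. \ \\
(ii) $D$ has stable rank one, and automorphisms of $D$ which agree on $T_1(D)$ are approximately unitarily equivalent. \ \\
(iii) If $\beta$ and $\beta'$ are actions of a finite group on $D$ with the Rohlin property, and each $\beta_g$ is approximately unitarily equivalent to $\beta'_g$, then they are conjugate by an approximately inner automorphism. \ \\
(iv) Projections in $M(D)$ which agree on $T_1(D)$ are Murray-von Neumann equivalent.
\end{thm}

Part (i) is \cite[Theorem 7.5]{EGLN} combined with \cite[Theorem A]{CE}. It shows that $D$ is the tensor product of $\W$ with a simple unital AF algebra, so \cite[Theorem 1.0.1 and Proposition 6.2.3]{Rob} apply and give (ii). Parts (iii) and (iv) are \cite[Theorem 3.5 and Corollary 2.10]{Na0}; the unital form of (iii) is \cite[Theorem 3.5]{I1}.

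\begin{cor}\label{cor:main}
For $j=1,2$, let $\alpha^j$ be an outer action of a finite abelian group $\Gamma$ on a simple separable nuclear monotracial C$^*$-algebra $A_j$ such that $\tilde{\alpha}^j$ has trivial characteristic invariant. Put $\gamma^j:=\alpha^j\otimes\id_{\W}$. Then \ \\
(i) $\gamma^1$ and $\gamma^2$ are cocycle conjugate exactly when $N(\tilde{\alpha}^1)=N(\tilde{\alpha}^2)$; \ \\
(ii) they are conjugate exactly when, in addition, $i(\tilde{\alpha}^1)=i(\tilde{\alpha}^2)$.
\end{cor}
\begin{proof}
A conjugacy or cocycle conjugacy extends to the weak closures, and tensoring with the identity of $R_{\W}$ changes neither $N$ nor $i$. So the conditions are necessary.

(i) Suppose that both subgroups equal $N$, and choose implementing representations $v^j$ of $N$. Put $C_j:=A_j\otimes\W$ and $D_j:=C_j\rtimes_{\gamma^j}\Gamma$, with canonical unitaries $\lambda^j_g$. By Proposition \ref{pro:traces}, the extremal tracial states $\sigma^j_{\chi}$ of $D_j$ are indexed by $\chi\in\hat{N}$, and
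$$
\sigma^j_{\chi}\circ\hat{\gamma}^j_{\eta}=\sigma^j_{\chi\cdot\eta|_N},\qquad\eta\in\hat{\Gamma}.
$$
Theorem \ref{thm:known} (i) gives an isomorphism $\theta\colon D_1\to D_2$ with $\sigma^2_{\chi}\circ\theta=\sigma^1_{\chi}$. The actions $\theta\circ\hat{\gamma}^1\circ\theta^{-1}$ and $\hat{\gamma}^2$ agree on traces, and they have the Rohlin property by Theorem \ref{thm:main}. By Theorem \ref{thm:known} (ii) and (iii), we can make $\theta$ intertwine the dual actions by composing it with an approximately inner automorphism. This does not change its effect on traces.

Now $\theta$ maps the fixed point algebra $C_1$ onto $C_2$. The unitaries $u_g:=\theta(\lambda^1_g)(\lambda^2_g)^*$ are fixed by $\hat{\gamma}^2$, so they belong to $M(C_2)$. They satisfy $u_{gh}=u_g\gamma^2_g(u_h)$, and
$$
\theta\circ\gamma^1_g=\Ad(u_g)\circ\gamma^2_g\circ\theta\quad\text{on }C_1.
$$

(ii) If the inner invariants also agree, we carry out (i) with representations such that $\tau_{A_1}(v^1_h)=\tau_{A_2}(v^2_h)$ for all $h\in N$. For the projections $e_j:=|\Gamma|^{-1}\sum_g\lambda^j_g$, the value
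$$
\sigma^j_{\chi}(e_j)=\frac{1}{|\Gamma|}\sum_{h\in N}\chi(h)\tau_{A_j}(v^j_h)
$$
is then independent of $j$. By Theorem \ref{thm:known} (iv), there is $x\in M(D_2)$ with $x^*x=e_2$ and $xx^*=\theta(e_1)$. Write $x=\sum_gx_g\lambda^2_g$ with $x_g\in M(C_2)$, and put $y:=\sum_gx_g$. Then $x=xe_2=ye_2$. Comparing Fourier coefficients in $ye_2y^*=\theta(e_1)$ gives $u_g=y\gamma^2_g(y^*)$. In particular $yy^*=1$, and $y$ is unitary because $M(C_2)$ has a faithful tracial state. Hence $\Ad(y^*)\circ\theta|_{C_1}$ conjugates $\gamma^1$ to $\gamma^2$.
\end{proof}

\end{document}
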